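\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ring}{ring}
\DeclareMathOperator{\OPT}{OPT}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Ring Reduction for Coresets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The meta-theorem of Braverman, Cohen-Addad, Jiang, Krauthgamer, Schwiegelshohn, Toftrup and Wu (FOCS 2022) reduces coreset construction for constrained clustering to ring instances whose number does not depend on the input size. We give a short, self-contained proof of this theorem, for every metric space and every exponent $z\ge1$, with the same bounds.

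The construction is one sweep over the points in order of distance from a reference center. The analysis shows that on the points left outside the rings, \emph{all} assignments with given center loads have nearly the same cost, and that this cost has a closed form. Consequently no assignment ever has to be constructed or modified. The only tools are the triangle inequality and the mean value theorem.
\end{abstract}

\section{Introduction}

A coreset is a small weighted subset of a data set $P$ on which every candidate solution costs about as much as it does on $P$. In $(k,z)$-clustering, a candidate solution is a set $C$ of $k$ centers, and a point $x$ served by a center $u$ pays $\dist(x,u)^z$. The cases $z=1$ and $z=2$ are $k$-median and $k$-means. When every point may use its nearest center, small coresets can be obtained by importance sampling~\cite{FL11}.

Capacity and fairness constraints make the task harder. The coreset must now preserve the cost for every prescription of how much weight each center receives, and the center that serves a point depends on the rest of the input. One way to cope with this is Chen's decomposition~\cite{Che09}. It splits each cluster of an approximate solution into \emph{rings}, that is, sets of points whose distances from the cluster center agree up to a factor of $2$, and samples uniformly from each ring. This method applies to constrained problems~\cite{CL19,BFS21}, but it creates about $\log|P|$ rings per cluster.

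Braverman et al.~\cite{BCJ22} removed the dependence on $|P|$. Their main theorem keeps only $\tilde O(k\eps^{-z})$ rings per cluster, for fixed $z$, and summarizes all other points deterministically. It gave the first coresets of size $\mathrm{poly}(k/\eps)$ for capacitated and fair clustering in Euclidean space. Its proof takes several pages of explicit manipulation of assignments, and recent work still describes the reduction as achieved ``with significant difficulty''~\cite[Section~5]{PSS26}.

\subsection{Our Results}

We give a simpler proof of the main theorem of~\cite{BCJ22}, which is Theorem~3.2 there and Theorem~\ref{thm:main} below. For $k$-median it says the following.

\begin{center}
\fbox{\parbox{0.94\textwidth}{
After $\tilde O(k/\eps)$ rings are set aside, the rest of a cluster can be replaced by $\tilde O(k/\eps)$ weighted points, under all assignment constraints at once. Hence coresets of size $T$ for rings, even with additive error, yield coresets of size $\tilde O(Tk^2/\eps)$ for arbitrary inputs.}}
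\end{center}

The proof is in Section~\ref{sec:proof} and invokes no outside result. It gives explicit constants and running time $O(|P|\log|P|)$. The second sentence in the box follows from the first by a standard argument, which we include in Appendix~\ref{sec:additive}. The sampling bounds for individual rings in~\cite{BCJ22}, and their sharper bound for $k=1$, are separate results that we do not revisit.

\subsection{Our Techniques}

Take $z=1$, fix the cluster center $c$, and call $\rho_x=\dist(x,c)$ the radius of $x$.

The original construction forms dyadic rings and marks the expensive ones. It then cuts each run of unmarked rings fractionally into groups, realigns the groups with the rings, and replaces each group by two points. The original analysis colors the groups according to the query centers. Colored groups are handled by a coupling. For each uncolored group, assignments are converted from the group to its two points and back, with a different argument in each direction~\cite[Lemmas~3.4--3.8]{BCJ22}. We replace these steps by two observations.

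The first observation is that one partition suffices. Sort the points by radius and cut the list into blocks of small cost. If the radius does not double within a block, then the block is already a ring. The other blocks, which we call wide, are replaced by two points each. Since the radius doubles across every wide block, few of them occur near any given scale, so every scale carries little of their cost.

The second observation is that the wide blocks see the metric as a star centered at $c$. If a point $x$ and a center $u$ have very different radii, then $\dist(x,u)\approx\rho_x+\rho_u$. The pairs with comparable radii are negligible, because the centers occupy only $k$ scales. In a star there is nothing to optimize: every assignment that sends weight $\Gamma(u)$ to each center $u$ costs
\[
\sum_x w(x)\,\rho_x+\sum_u\Gamma(u)\,\rho_u .
\]
The two-point replacement leaves this expression unchanged, and the theorem follows.

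Several ingredients are borrowed. The two-point summary, the order of magnitude of the cost threshold, and the idea that a center affects only $O(\log\frac1\eps)$ scales all come from~\cite{BCJ22}. Greedy cutting of a sorted list goes back to Har-Peled and Kushal~\cite{HK07}. Distance estimates for very near and very remote centers appear in~\cite[Lemma~3.7]{BCJ22}. The closest precedent for the star formula is the analysis of sampling from a \emph{single ring} in~\cite[Lemma~4.4]{BCJ22} and in Huang, Lu and Wu~\cite[Lemmas~2.6 and~2.10]{HLW23}, where remote centers contribute a term that depends only on their loads. What is new, to our knowledge, is the division into narrow and wide blocks, and the use of one symmetric estimate to evaluate every assignment of the entire non-ring part.

\subsection{Additional Related Work}

Coresets that respect assignment constraints were studied earlier for fair clustering~\cite{SSS19,HJV19}. The rings and groups of~\cite{BCJ22} were later adapted to outliers~\cite{HJLW23} and to more general constraints~\cite{HLLW25}, and were combined with adaptive sample sizes~\cite{HLW23,HLLW25}. Prabhu, Schwiegelshohn, Shyam and Waingarten~\cite{PSSW26}, and then Prabhu, Schwiegelshohn and Shyam~\cite{PSS26}, obtained smaller capacitated coresets by analyzing sampling through linear programming duality. The latter work also uses pairs of points that preserve weight and cost. These two papers bypass the ring reduction rather than reprove it. Their size bounds depend on the complexity of the metric space, whereas the reduction is deterministic and has the same bounds in every metric.

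\section{Preliminaries}

\paragraph{Notation.}
Fix a metric space $(X,\dist)$, an integer $k\ge1$ and a real $z\ge1$. Logarithms are to base $2$. A weighted set is a finite set $Q\subseteq X$ with positive weights $w_Q$; points that receive weight zero are discarded. An unweighted set has unit weights, and subsets inherit their weights unless new ones are specified. We write $w_Q(B)=\sum_{x\in B}w_Q(x)$ and
\[
\cost_z(Q,C)=\sum_{x\in Q}w_Q(x)\min_{u\in C}\dist(x,u)^z,
\qquad
\ring(c,a,b)=\{x\in X: a<\dist(x,c)\le b\},
\]
and we abbreviate $\cost_z(Q,\{c\})$ to $\cost_z(Q,c)$. Distance evaluations and arithmetic operations take unit time.

\begin{definition}[Assignments and constrained cost]
Let $Q$ be a weighted set and let $C\subseteq X$ be finite. An \emph{assignment constraint} is a function $\Gamma:C\to\mathbb R_{\ge0}$ whose values sum to $w_Q(Q)$. An assignment of $Q$ \emph{consistent with} $\Gamma$ is a function $\sigma:Q\times C\to\mathbb R_{\ge0}$ such that
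\[
\sum_{u\in C}\sigma(x,u)=w_Q(x)\quad(x\in Q),
\qquad
\sum_{x\in Q}\sigma(x,u)=\Gamma(u)\quad(u\in C).
\]
Its cost is $\cost_z^\sigma(Q,C)=\sum_{x,u}\sigma(x,u)\dist(x,u)^z$. The least cost of such an assignment is denoted by $\cost_z(Q,C,\Gamma)$.
\end{definition}

\section{The Ring Reduction}

\begin{definition}[Assignment-preserving coresets]
A reweighted subset $S\subseteq Q$ with $w_S(S)=w_Q(Q)$ is an \emph{assignment-preserving $(\eps,A)$-coreset} for $Q$ if
\[
\bigl|\cost_z(Q,C,\Gamma)-\cost_z(S,C,\Gamma)\bigr|\le\eps\bigl(\cost_z(Q,C,\Gamma)+A\bigr)
\]
for every set $C\subseteq X$ of at most $k$ centers and every assignment constraint $\Gamma$ on $C$. When $A=0$ we call it an assignment-preserving $\eps$-coreset.
\end{definition}

\begin{theorem}[{\cite[Theorem~3.2]{BCJ22}, with explicit bounds}]\label{thm:main}
Let $P\subseteq X$ be a weighted set, let $c\in X$ and $0<\eps<1$, and put
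\[
N=k\Bigl(\frac{36z}{\eps}\Bigr)^{z}\log\frac{36z}{\eps}=2^{O(z\log z)}\cdot\tilde O(k\eps^{-z}).
\]
In time $O(|P|\log|P|)$ one can deterministically compute a partition $\{W,Z\}$ of $P$ and a reweighted subset $S\subseteq Z$ of at most $4N+2$ points, with the following properties.
\begin{enumerate}
\item $W$ is a disjoint union of at most $2N+1$ sets $R_i$, with $R_i\subseteq\ring(c,r_i,2r_i)$ for some $r_i>0$.
\item $S$ is an assignment-preserving $(\eps,\cost_z(P,c))$-coreset for $Z$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For $x\in X$, let $\rho_x=\dist(x,c)$ be its \emph{radius}. The \emph{cost} of a weighted set $B$ means $\cost_z(B,c)$. Set
\[
K=\frac{18z}{\eps},\qquad A=\cost_z(P,c),\qquad \eta=\frac AN,
\]
so that $N=k(2K)^z\log(2K)$. The construction is Algorithm~\ref{alg:main}.

\begin{algorithm}[ht]
\caption{The construction for Theorem~\ref{thm:main}}\label{alg:main}
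\begin{algorithmic}[1]
\State sort $P$ by increasing radius
\While{the list is not empty}
\State remove the longest prefix $B$ of cost at most $\eta$, or just the first point if it costs more than $\eta$
\State let $p$ and $q$ be the first and last points of the \emph{block} $B$
\If{$\rho_q<2\rho_p$} \Comment{$B$ is \emph{narrow}}
\State add $B$ to $W$ as one ring
\Else \Comment{$B$ is \emph{wide}}
\State add $B$ to $Z$, and add $p,q$ to $S$, weighted to have the same total weight and cost as $B$
\EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

\paragraph{Rings and two-point summaries.}
A narrow block lies in $\ring(c,\rho_q/2,\rho_q)$, and $\rho_q>0$. For a wide block $B$, the weighted mean of $\rho_x^z$ over $B$ lies between $\rho_p^z$ and $\rho_q^z$, so it equals $\lambda\rho_p^z+(1-\lambda)\rho_q^z$ for some $\lambda\in[0,1]$. Placing weight $\lambda w_P(B)$ at $p$ and weight $(1-\lambda)w_P(B)$ at $q$ preserves the weight and the cost of $B$. Summing over the wide blocks gives
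\begin{equation}\label{eq:moments}
w_S(S)=w_P(Z),\qquad \cost_z(S,c)=\cost_z(Z,c).
\end{equation}
A block of cost more than $\eta$ is a single point of positive radius, and is therefore narrow. Thus every wide block costs at most $\eta$, and so does its summary.

\paragraph{Size analysis.}
By the greedy rule, any two consecutive blocks together cost more than $\eta$. The total cost is $N\eta$, so there are at most $2N+1$ blocks. This proves item~1 and the bound on $|S|$. After sorting, the algorithm takes linear time.

\paragraph{Error analysis.}
Call $x,u\in X$ \emph{comparable}, written $x\asymp u$, if $\rho_u/K<\rho_x<K\rho_u$. We first show that the points comparable to a given center carry little cost.

\begin{lemma}\label{lem:scale}
For $Q\in\{Z,S\}$ and every $u\in X$,
\[
\sum_{x\in Q:\ x\asymp u}w_Q(x)\,\rho_x^z\le2\eta\log(2K).
\]
\end{lemma}

\begin{proof}
List in order the wide blocks that contain a point comparable to $u$. Apart from the first and the last, these blocks have all their radii in the interval $(\rho_u/K,K\rho_u)$. The radius at least doubles across each of them, so there are at most $\log K^2$ such inner blocks. The list thus has at most $2\log K+2=2\log(2K)$ blocks, and each contributes at most $\eta$ to the sum.
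\end{proof}

Next we compare the true cost of serving $x$ by $u$ with $\rho_x^z+\rho_u^z$.

\begin{lemma}\label{lem:pair}
For all $x,u\in X$,
\[
\bigl|\dist(x,u)^z-\rho_x^z-\rho_u^z\bigr|\le
\begin{cases}
2z(2K)^{z-1}\rho_x^z&\text{if }x\asymp u,\\[2pt]
\frac\eps3(\rho_x^z+\rho_u^z)&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $a=\min\{\rho_x,\rho_u\}$ and $b=\max\{\rho_x,\rho_u\}$. The triangle inequality gives $|\dist(x,u)-b|\le a$. By the mean value theorem for $t\mapsto t^z$ on $[0,a+b]$, the left-hand side is at most
\[
\bigl|\dist(x,u)^z-b^z\bigr|+a^z\le za(a+b)^{z-1}+a^z\le2za(a+b)^{z-1}.
\]
If $x\asymp u$, then $a\le\rho_x$ and $a+b\le2K\rho_x$, which gives the first bound. Otherwise $a\le b/K$. Since $K\ge z$, we have $(1+1/K)^{z-1}\le e<3$, and so $2za(a+b)^{z-1}\le\frac{6z}{K}b^z=\frac\eps3b^z$.
\end{proof}

\paragraph{Concluding the error analysis.}
Fix a set $C$ of at most $k$ centers and an assignment constraint $\Gamma$ for $Z$. By~\eqref{eq:moments}, it is also an assignment constraint for $S$. Define
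\[
\Phi=\cost_z(Z,c)+\sum_{u\in C}\Gamma(u)\,\rho_u^z .
\]
Let $Q\in\{Z,S\}$, and let $\sigma$ be \emph{any} assignment of $Q$ consistent with $\Gamma$. The row and column sums of $\sigma$, together with~\eqref{eq:moments}, give
\[
\sum_{x\in Q}\sum_{u\in C}\sigma(x,u)\,(\rho_x^z+\rho_u^z)=\Phi .
\]
Now multiply Lemma~\ref{lem:pair} by $\sigma(x,u)$ and sum over all pairs. For the comparable pairs, use $\sigma(x,u)\le w_Q(x)$ and then Lemma~\ref{lem:scale}:
\begin{align}
\bigl|\cost_z^\sigma(Q,C)-\Phi\bigr|
&\le\frac\eps3\Phi+2z(2K)^{z-1}\sum_{u\in C}\ \sum_{x\in Q:\ x\asymp u}w_Q(x)\,\rho_x^z\notag\\
&\le\frac\eps3\Phi+2z(2K)^{z-1}\cdot k\cdot2\eta\log(2K)
\ =\ \frac\eps3\Phi+\frac{2z}{K}A
\ \le\ \frac\eps3(\Phi+A).\label{eq:star}
\end{align}

Let $\sigma$ and $\pi$ be assignments of $Z$ and $S$, respectively, both consistent with $\Gamma$. Since $\eps<1$, inequality~\eqref{eq:star} for $\sigma$ implies $\Phi+A\le\frac32(\cost_z^\sigma(Z,C)+A)$. Applying~\eqref{eq:star} to both assignments, we obtain
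\begin{equation}\label{eq:all}
\bigl|\cost_z^\sigma(Z,C)-\cost_z^\pi(S,C)\bigr|\le\frac{2\eps}3(\Phi+A)\le\eps\bigl(\cost_z^\sigma(Z,C)+A\bigr).
\end{equation}
Choosing $\sigma$ and $\pi$ optimal proves item~2, and with it the theorem. \qed

\begin{remark}[Smaller additive error]\label{rem:alpha}
The error analysis uses $A$ only through the relation $\eta=A/N$. For $\alpha\ge1$ we may therefore run the algorithm with $A=\cost_z(P,c)/\alpha$. It then produces at most $2\alpha N+1$ blocks, and $S$ is an assignment-preserving $(\eps,\cost_z(P,c)/\alpha)$-coreset for $Z$.
\end{remark}

\begin{remark}[Further constraints]
Inequality~\eqref{eq:all} holds for all pairs of assignments, not only optimal ones. Hence the guarantee survives any additional restriction on assignments under which $Z$ and $S$ remain feasible for the same $\Gamma$. For example, as in~\cite{HLLW25}, one may require each vector $\sigma(x,\cdot)/w_Q(x)$ to lie in a given closed convex set $\mathcal B$. For nonempty $Z$, both instances are then feasible exactly when $\Gamma/w_P(Z)\in\mathcal B$.
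\end{remark}

\appendix
\section{Removing the Additive Error}\label{sec:additive}

For completeness we derive the reduction for a whole data set, following the standard argument of~\cite{Che09} and~\cite[Appendix~A]{BCJ22}. Let $\OPT=\min_{|C|\le k}\cost_z(P,C)$, and let $N'$ be the value of $N$ at accuracy $\eps/3$.

\begin{corollary}
Let $\alpha,\beta\ge1$, and let $C^*$ be a set of at most $\beta k$ centers with $\cost_z(P,C^*)\le\alpha\OPT$. Suppose that for all $c\in C^*$ and $r>0$, every set $R\subseteq P\cap\ring(c,r,2r)$ has an assignment-preserving $(\eps/3,\cost_z(R,c)/\alpha)$-coreset of size at most $T$. Then $P$ has an assignment-preserving $\eps$-coreset of size at most $\beta k(2\alpha N'+1)\max\{T,2\}$.
\end{corollary}

\begin{proof}
Split $P$ into clusters by nearest center in $C^*$. Apply Remark~\ref{rem:alpha} to each cluster with accuracy $\eps/3$, and replace each resulting ring by its coreset. Let $D$ be the union of all the coresets. Every block contributes at most $\max\{T,2\}$ points to $D$, which gives the size bound.

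We have now partitioned $P$ into parts $Q_j$, namely the rings and one set $Z$ per cluster, and each part has an $(\eps/3,A_j)$-coreset $D_j$. Within a cluster, the values $A_j$ of the rings sum to at most $1/\alpha$ times the cost of the cluster, and the set $Z$ contributes at most that amount again. Hence $\sum_jA_j\le2\cost_z(P,C^*)/\alpha\le2\OPT$.

Fix $C$ and $\Gamma$. Then
\[
\cost_z(P,C,\Gamma)=\min\sum_j\cost_z(Q_j,C,\Gamma_j),
\qquad
\cost_z(D,C,\Gamma)=\min\sum_j\cost_z(D_j,C,\Gamma_j),
\]
where both minima range over the same decompositions $\Gamma=\sum_j\Gamma_j$, those in which each $\Gamma_j\ge0$ has total weight $w_P(Q_j)$. For every such decomposition, the $j$-th term on the right lies between $(1-\frac\eps3)\cost_z(Q_j,C,\Gamma_j)-\frac\eps3A_j$ and $(1+\frac\eps3)\cost_z(Q_j,C,\Gamma_j)+\frac\eps3A_j$. Summing and taking minima gives
\[
\bigl|\cost_z(P,C,\Gamma)-\cost_z(D,C,\Gamma)\bigr|
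\le\frac\eps3\bigl(\cost_z(P,C,\Gamma)+2\OPT\bigr)
\le\eps\cost_z(P,C,\Gamma),
\]
because $\OPT\le\cost_z(P,C)\le\cost_z(P,C,\Gamma)$.
\end{proof}

With $\alpha=2^{O(z)}$ and $\beta=O(1)$, the size is $2^{O(z\log z)}\cdot\tilde O(k^2\eps^{-z})\cdot T$, as in~\cite{BCJ22}. If the rings have only unconstrained coresets, the same bound holds for an unconstrained coreset of $P$. Indeed, $\cost_z(Q,C)=\min_\Gamma\cost_z(Q,C,\Gamma)$, so each $S$ also satisfies the unconstrained guarantee, and unconstrained costs add over the parts.

\end{document}
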